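# Two-party (Δ+1)-coloring with O(n) bits: a deterministic protocol, fewer rounds, and a round lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of an $n$-vertex graph of maximum degree $\Delta$ are partitioned between two players, who want a $(\Delta+1)$-vertex coloring. Chang, Mishra, Nguyen and Salim gave a randomized protocol with $O(n)$ expected bits and $O(\log\log n\cdot\log\Delta)$ rounds. We give a deterministic protocol with $O(n)$ bits and $O(\log\log n)$ rounds. With randomness, we reduce the number of rounds to $\tilde O((\log\log\log n)^{5/3})$. We also show that every $O(n)$-bit protocol needs $\Omega(\log^*n)$ rounds.

## 1. Introduction

Alice and Bob know the vertex set $V=[n]$ and the maximum degree $\Delta\ge1$ of a graph $G$. They hold disjoint edge sets whose union is $E(G)$. Both must output the same proper coloring with $q=\Delta+1$ colors. Local computation is free. A round is one self-delimiting message; allowing simultaneous messages changes round counts by a factor of at most two. Logarithms are binary, $\tilde O(x)$ means $x\cdot\operatorname{polylog}x$, and $n$ is assumed large.

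### Previous and new results

Flin and Mittal [FM] showed that $\Omega(n)$ bits are necessary, even with constant error. The upper bounds are as follows.

| Source | Type | Bits | Rounds |
|---|---|---|---|
| [ACK] | randomized | $O(n\log^3n)$ | $O(1)$ |
| [ACGS] | deterministic | $O(n\log^4n)$ | $O(\log\Delta\log\log\Delta)$ |
| [FM], as quoted in [CMNS] | deterministic | $O(n\log\Delta)$ | not round-efficient |
| [FM] | high probability | $O(n\log^*\Delta)$ | not round-efficient |
| [FM] | zero-error | $O(n)$ expected | $O(n)$ expected |
| [CMNS] | zero-error | $O(n)$ expected | $O(\log\log n\cdot\log\Delta)$ |
| **Theorem 1** | deterministic | $O(n)$ | $O(\log\log n)$ |
| **Theorem 2** | zero-error | $O(n)$ expected | $\tilde O((\log\log\log n)^{5/3})$ |

The bound of [CMNS] is still the best one reported in the recent paper [CDN], and I know of no later improvement. The authors of [CMNS] ask for the optimal deterministic and high-probability communication, and note that no round lower bound is known.

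**Theorem 1.** There is a deterministic protocol for $(\Delta+1)$-coloring with $O(n)$ bits and $O(\log\log n)$ rounds.

Thus the deterministic and high-probability communication complexities are both $\Theta(n)$.

**Theorem 2.** There is a zero-error public-coin protocol for $(\Delta+1)$-coloring with $O(n)$ expected bits and $\tilde O((\log\log\log n)^{5/3})$ rounds in the worst case.

Let $\operatorname{tow}(0)=1$ and $\operatorname{tow}(i+1)=2^{\operatorname{tow}(i)}$.

**Theorem 3.** There is an absolute integer $c$ such that for every $r\ge1$ there is $\Delta\le\operatorname{tow}(cr)$ with the following property. For all $n\ge\operatorname{tow}(cr)$, every $r$-round public-coin protocol for $(\Delta+1)$-coloring with success probability at least $1/2$ uses at least $n\log n/\operatorname{tow}(cr)$ bits.

So constant-round protocols need $\Omega(n\log n)$ bits. Taking $r=\lfloor(\log^*n)/(2c)\rfloor$ shows that $O(n)$ bits for all $\Delta$ require $\Omega(\log^*n)$ rounds. By Markov's inequality, this also holds for zero-error protocols with $O(n)$ expected bits.

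The gap between Theorems 2 and 3 remains open. I do not optimize constants or local computation. Theorem 2 uses known distributed algorithms, stated as Fact 9. Theorems 1 and 3 use only textbook results.

### Borrowed ideas

- Searching for a free color by additive weights on blocks of colors comes from [ACGS, FM]. Creating slack by a random order is used in [FM].
- Random splitting of vertices and colors appears in [CFGUZ].
- Lemma 4 adapts Newman's argument [New], and Lemma 8 uses Lovász's local search [Lov].
- Lemma 11 adapts $\ell_0$-sampling [JST], and Lemma 12 adapts asymmetric palette sparsification [AY].
- The lower bound combines distributed round elimination [Bra], Razborov's sunflower approximators [Raz], and decorrelation by conditioning [RT]. Its combinatorial part is similar in spirit to the lower bound for random selection in [SV].

## 2. Common tools

The players maintain a proper partial coloring known to both. Let $U$ be the uncolored set, and let $d_U(v)$ be the number of neighbors of $v$ in $U$. For a player $P\in\{A,B\}$, let $N_P(v)$ be the neighborhood of $v$ in $P$'s graph, and let $X_v^P$ be the set of colors used on $N_P(v)$. A color outside $X_v^A\cup X_v^B$ is *free* for $v$. For $C\subseteq[q]$, put
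$$w_v(C)=|C|-|C\cap X_v^A|-|C\cap X_v^B|.$$
This weight is additive, and $w_v(\{c\})>0$ exactly when $c$ is free. Since the edge sets are disjoint,
$$s_v:=w_v([q])\ \ge\ q-\deg(v)+d_U(v)\ \ge\ 1+d_U(v).\tag{1}$$

If $\xi\sim\operatorname{Bin}(d,p)$, then $\mathbb E[1/(1+\xi)]\le1/((d+1)p)$. Hence
$$\Pr[1+\xi\le x]\le\frac{x}{(d+1)p}.\tag{2}$$

**Lemma 4 (agreeing on a good outcome).** Suppose both players know a probability distribution. Suppose each has an event of probability at least $2/3$, determined by that player's input and the transcript. Then they can deterministically agree on an outcome in both events, using $O(1)$ rounds and $O(\sqrt n\log n)$ bits.

*Proof.* Given the transcript, there are at most $2^{n^2}$ possible events. By Hoeffding's inequality and a union bound, there is a list of $M=O(n^2)$ outcomes such that each possible event of probability at least $2/3$ contains more than half of the list. Fix such a list in advance for each transcript.

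Give $I\subseteq[M]$ the weight $|I|$, minus the number of its indices that are bad for Alice, minus the number that are bad for Bob. The set $[M]$ has positive weight. The players split the current set into $\lceil M^{1/4}\rceil$ nearly equal parts, exchange their counts, and move to a part of positive weight. After four steps they have a single index of positive weight, which is good for both. ∎

We keep $s_v$ large by leaving a reserve of vertices uncolored. Given ranks $x_v\in[0,1]$, let $R(\varepsilon)=\{v:x_v\le\varepsilon\}$.

**Lemma 5 (reserve).** With one use of Lemma 4, the players can fix ranks with the following property. For every $\varepsilon=2^{-i}$, $i\ge1$, there is a set $Z(\varepsilon)=Z^A(\varepsilon)\cup Z^B(\varepsilon)\supseteq R(\varepsilon)$, with $Z^P(\varepsilon)$ known to $P$, such that:

1. $|Z(\varepsilon)|\le60\sqrt\varepsilon\,n$;
2. whenever $R(\varepsilon)\subseteq U$, every $v\in U\setminus Z(\varepsilon)$ has $s_v\ge\varepsilon^2q$.

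*Proof.* Let $Z^P(\varepsilon)$ consist of $R(\varepsilon)$ and all $v$ with
$$|N_P(v)|\ge q/3\quad\text{and}\quad1+|N_P(v)\cap R(\varepsilon)|\le\varepsilon^2q.$$
For independent uniform ranks, (2) gives $\mathbb E|Z^P(\varepsilon)|\le4\varepsilon n$. So $\sum_{i\ge1}2^{i/2}|Z^P(2^{-i})|$ has mean below $10n$. By Markov's inequality and Lemma 4, the players can make this sum at most $30n$ for both of them. This gives item 1.

Item 2 follows from (1). Either some player holds at least $q/3$ edges at $v$, and then $1+d_U(v)>\varepsilon^2q$, or $\deg(v)<2q/3$, and then $s_v>q/3$. ∎

For $0<\delta\le1$, let $\varepsilon=\varepsilon(\delta)$ be the largest power of two not exceeding $\delta^4/2^{14}$. A *phase with parameter $\delta$* starts by exchanging $2|U|$ bits to identify
$$W_0=U\setminus Z(\varepsilon),$$
and it colors only vertices of $W_0$. The parameters of successive phases never increase, so $R(\varepsilon)\subseteq U$. Throughout a phase, therefore,
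$$|U\setminus W_0|\le\delta^2n/2,\qquad s_v\ge\varepsilon^2q\ \text{ for all }v\in W_0\cap U.\tag{3}$$

## 3. The deterministic protocol

In each phase set
$$\delta=|U|/n,\qquad\varepsilon=\varepsilon(\delta),\qquad k=\lceil8\delta^{-1/16}\rceil,\qquad h=512.$$
Then $k^h\ge\varepsilon^{-8}$.

A *state* consists of a set $W\subseteq W_0$ and a block $C_v\subseteq[q]$ for each $v\in W$. It is known to both players, and any two blocks are equal or disjoint. Two vertices of $W$ are *rivals* if they are adjacent and have the same block. Let $d_v^P$ count the rivals of $v$ in $N_P(v)$, and let $d_v=d_v^A+d_v^B$. The state is *valid* if
$$d_v<w_v(C_v)\quad\text{for all }v\in W.$$
In a valid state with singleton blocks, every block is a free color and there are no rivals. Such a state colors $W$ properly.

A phase first finds a valid state with blocks of size at most $\varepsilon^{-8}$. It then shrinks the blocks by a factor $k$, a total of $h$ times.

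**Lemma 6 (initial state).** With one use of Lemma 4 and $2|W_0|$ further bits, the players find a valid state with blocks of size at most $\varepsilon^{-8}$ and $|W|\ge(1-500\varepsilon)|W_0|$.

*Proof.* If $q\le\varepsilon^{-8}$, take $W=W_0$ and $C_v=[q]$. Otherwise put $b=\lfloor\varepsilon^7q\rfloor$ and $\mu=q/b\in[\varepsilon^{-7},2\varepsilon^{-7}]$.

Place every color and every vertex of $W_0$ independently and uniformly in one of $b$ buckets. Drop each vertex independently with probability $\varepsilon$. Let $C_v$ be the set of colors in $v$'s bucket, and let $e_v^P$ count the undropped vertices of $N_P(v)\cap W_0$ in that bucket.

Player $P$ marks $v$ if it is dropped, or if one of $|C_v|$, $|C_v\cap X_v^P|$, $e_v^P$ deviates from its mean by at least $\varepsilon^3\mu/5$. These variables are binomial with mean at most $\mu$. By Chebyshev's inequality, $P$ marks $v$ with probability at most $\varepsilon+3\cdot25\varepsilon$. By Lemma 4, the players fix an outcome in which each marks at most $228\varepsilon|W_0|$ vertices. They announce their marks, and $W$ is the unmarked set.

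For $v\in W$ we have $|C_v|\le2\mu\le\varepsilon^{-8}$. By (1) and (3),
$$w_v(C_v)-e_v^A-e_v^B>\frac{s_v-(1-\varepsilon)d_U(v)}b-\varepsilon^3\mu\ge\frac{\varepsilon s_v}b-\varepsilon^3\mu\ge0.$$
So the state is valid. ∎

To *refine* a valid state, split each block canonically into $k$ nearly equal parts $C_{v,1},\dots,C_{v,k}$, some possibly empty. The players exchange all the numbers $d_v^P$ and $|C_{v,j}\cap X_v^P|$, using $O(|W|k\log(1/\varepsilon))$ bits. Both now know $w_{v,j}=w_v(C_{v,j})$.

For an assignment $f:W\to\{0,\dots,k\}$, let $d_v^P(f)$ count the rivals $u\in N_P(v)$ with $f(u)=f(v)$, and let $d_v(f)=d_v^A(f)+d_v^B(f)$. Any set of vertices satisfying
$$f(v)\ne0\quad\text{and}\quad d_v(f)<w_{v,f(v)}\tag{4}$$
forms a valid state with blocks $C_{v,f(v)}$. We give two constant-round ways to find such a set.

**Lemma 7 (cheap refinement).** If $|W|\ge2400$, the players can keep at least $|W|/400$ vertices, with one use of Lemma 4 and $2|W|$ further bits.

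*Proof.* Let $p=1/100$ and write $x^+=\max(x,0)$. Independently for each $v$, choose $f(v)=j\ge1$ with probability
$$p\,\frac{w_{v,j}^+}{\sum_iw_{v,i}^+}\ \le\ p\,\frac{w_{v,j}^+}{w_v(C_v)},$$
and otherwise put $f(v)=0$. Player $P$ marks $v$ if $f(v)\ne0$ and $d_v^P(f)\ge w_{v,f(v)}/2$.

Let $m_j$ be the expected number of rivals in $N_P(v)$ that choose $j$, so that $\sum_{j\ge1}m_j=pd_v^P$. By Markov's inequality, $P$ marks $v$ with probability at most
$$\sum_{j:\,w_{v,j}>0}\frac{p\,w_{v,j}}{w_v(C_v)}\cdot\frac{2m_j}{w_{v,j}}\le2p^2.$$
So $P$ marks at most $12p^2|W|$ vertices with probability at least $5/6$. By Chebyshev's inequality, at least $p|W|/2$ vertices have $f(v)\ne0$ with probability at least $5/6$. Lemma 4 fixes an $f$ with these properties for both players. The unmarked vertices with $f(v)\ne0$ satisfy (4), and there are at least $(p/2-24p^2)|W|\ge|W|/400$ of them. ∎

**Lemma 8 (accurate refinement).** The players can keep all but $6|W|/k$ vertices, using $O(|W|k^8\log n)$ further bits.

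*Proof.* Assume $W\ne\emptyset$, and let $\theta=1/(2k^3)$.

*A sample that works for every assignment.* For each $v$ with $d_v^P>0$, consider $k^8$ independent uniform samples from its rivals in $N_P(v)$. Let $\hat d_v^P(f)$ be $d_v^P$ times the fraction of samples $u$ with $f(u)=f(v)$. If $d_v^P=0$, put $\hat d_v^P(f)=0$. Call $v$ *$P$-inaccurate for $f$* if $|\hat d_v^P(f)-d_v^P(f)|>\theta d_v^P$.

For fixed $f$, these events are independent over $v$. Each has probability at most $2e^{-k^2/2}$ by Hoeffding's inequality. The probability that some $f$ has at least $|W|/k$ $P$-inaccurate vertices is therefore at most
$$(k+1)^{|W|}\,2^{|W|}\,(2e^{-k^2/2})^{|W|/k}\le\bigl(4(k+1)e^{-k/2}\bigr)^{|W|}<1,$$
since $k\ge8$. Each player chooses samples for which this does not happen, and sends them.

*A good assignment exists.* Drop each vertex independently with probability $1/k$, and let $\xi_v$ count the dropped rivals of $v$. Then also drop every $v$ with $1+\xi_v\le d_v/k^2$. By (2), this second event has probability at most $1/k$. So there is $W'\subseteq W$ with $|W'|\ge(1-2/k)|W|$ in which each $v$ has fewer than
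$$d_v+1-d_v/k^2\ \le\ \sum_{j=1}^kc_{v,j},\qquad\text{where }c_{v,j}=w_{v,j}-2\theta d_v,$$
rivals.

Let $f^*:W'\to[k]$ minimize the number of rival pairs with equal values minus $\sum_vc_{v,f^*(v)}$. Then $j=f^*(v)$ minimizes the number of rivals of $v$ in $W'$ with value $j$ minus $c_{v,j}$. These $k$ quantities have negative sum. Extending $f^*$ by zero, we get
$$d_v(f^*)+2\theta d_v<w_{v,f^*(v)}\quad\text{for all }v\in W'.$$

*Choosing an assignment.* Say that $v$ *passes* under $f$ if $f(v)\ne0$ and
$$\hat d_v^A(f)+\hat d_v^B(f)+\theta d_v<w_{v,f(v)}.$$
Both players can evaluate this condition. Under $f^*$, every vertex of $W'$ that is accurate for both players passes, so all but $4|W|/k$ vertices pass. The players take the lexicographically first $f$ with the most passing vertices. They announce and delete their inaccurate vertices for $f$, losing at most $2|W|/k$ more. The remaining passing vertices satisfy (4). ∎

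**Proof of Theorem 1.** Fix the ranks by Lemma 5. A phase consists of Lemma 6 followed by $h$ refinements. It takes $O(1)$ rounds and ends with singleton blocks. We count the cost of Lemma 4 separately at the end.

While $\delta>1/\log^2n$, use cheap refinements. Their size condition holds for large $n$. By (3), $|W_0|\ge|U|/2$, so a phase colors at least $400^{-h}|U|/4$ vertices. It costs
$$O(\delta nk\log(1/\varepsilon))=O(\sqrt\delta\,n)$$
bits. Since $\delta$ decreases geometrically, there are $O(\log\log n)$ such *cheap phases*, of total cost $O(n)$.

Once $\delta\le1/\log^2n$, use accurate refinements. A phase now leaves at most
$$\delta^2n/2+(500\varepsilon+6h/k)\,\delta n=O(\delta^{17/16}n)\le\delta^{33/32}n$$
vertices uncolored. After $O(\log\log n)$ phases we have $\delta<1/n$, so $U$ is empty. A phase costs $O(\delta nk^8\log n)=O(\sqrt\delta\,n\log n)$ bits. These costs sum to $O(n)$.

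Finally, the $O(\log\log n)$ uses of Lemma 4 cost $o(n)$ bits. ∎

*Remark.* We may instead switch to accurate refinements at a small constant $\delta$, and exchange all edges meeting $U$ once $\delta\le1/q$. This gives a deterministic protocol with $O(n\log n)$ bits and $O(1+\log\log q)$ rounds, improving both parameters of the two-party protocol in [ACGS].

## 4. The randomized protocol

We reduce $|U|$ to $n/\log^7n$ in expectation by simulating distributed algorithms on low-degree subinstances. We then finish in $O(1)$ rounds.

In $(\deg+1)$-list coloring, each vertex $v$ must be colored from a list $\Psi(v)$ with $|\Psi(v)|>\deg(v)$. In a $T$-round LOCAL algorithm, the output of a vertex depends only on its radius-$T$ neighborhood, including identifiers, lists and random tapes.

**Fact 9 ([HKNT, GG]).** For large $N$, there are randomized LOCAL algorithms that, given $N$ and distinct identifiers in $[N^3]$, solve every $(\deg+1)$-list coloring instance on at most $N$ vertices with probability at least $1-1/N$:

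- **(a)** in $T_1(N)=\tilde O((\log\log N)^{5/3})$ rounds;
- **(b)** in $T_2(N)=O(\log^*N)$ rounds, if every list has at least $\log^8N$ colors.

Part (a) is [HKNT, Theorem 2], with the deterministic $\tilde O(\log^{5/3}n)$-round list-coloring algorithm of [GG] used on the small leftover components. Part (b) is [HKNT, Corollary 1], which is stated for $n$-vertex graphs of minimum degree at least $\log^7n$. To get our form, apply it with $n=N^2$, letting each vertex of small degree attach itself to a private simulated clique until its degree reaches the threshold. Padding by a disjoint graph removes any need to know the exact number of vertices or the exact maximum degree.

**Lemma 10 (simulation).** Let $H$ be a subgraph of $G$ on a known vertex set $W$, where each player knows their own edges of $H$. Suppose both know sets $\Psi(v)\subseteq C_v$ with $\deg_H(v)<|\Psi(v)|\le K$ and $|C_v|\le m$, where $K\ge2$ and $C_v$ is constant on each component of $H$. Take a $T$-round algorithm from Fact 9 whose list condition holds, and assume $K^{T+2}\le N$.

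Then, in $O(T)$ rounds and $O(|W|K^{T+2}\log(Nm))$ bits, the players find a proper partial list coloring of $H$ that leaves each vertex uncolored with probability at most $2/N$.

*Proof.* Name colors by their positions in $C_v$. Publicly give each vertex an independent uniform identifier in $[N^3]$, and give each identifier an independent random tape.

The depth-$0$ view of $v$ is its identifier and list. Its depth-$(j+1)$ view consists of these and the depth-$j$ views of its neighbors. To increase the depth by one, each player sends, for each $v$, the views of the neighbors of $v$ along that player's edges. Views of depth $T+1$ thus become known to both within the stated cost.

The players compute each vertex's output from its view. They leave the vertex uncolored if the view is inconsistent with distinct identifiers or the output is not in its list. Then each player announces the endpoints of their monochromatic edges, and these are uncolored too.

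The radius-$(T+2)$ ball around $v$ induces a valid instance with at most $K^{T+2}\le N$ vertices. Its identifiers are distinct except with probability $1/N$. In that case its tapes are independent, and the outputs computed at $v$ and its neighbors are those of a true execution on this instance. That execution fails with probability at most $1/N$. ∎

**Lemma 11 (finding free colors).** Fix $v\in U$, an integer $K\ge1$, and a known set $C\subseteq[q]$ with $|C|\le m$, where $m\ge2$. Put
$$F=C\setminus(X_v^A\cup X_v^B),\qquad D=C\cap X_v^A\cap X_v^B.$$
Give the colors of $C$ fresh, public, independent uniform keys in $[0,1]$. In three rounds and $O(K\log^2m)$ bits, the players find a subset of $F$ of size at most $K$. If $|D|\le2|F|$, then with probability at least $1-2e^{-K/4}$ this subset consists of the $\min(K,|F|)$ elements of $F$ with smallest keys.

*Proof.* By greedy coloring, there is a hash function on subsets of $C$, with at most $(m+1)^{48K}$ values, that separates distinct sets at Hamming distance at most $48K$. For $0\le i\le\lceil\log m\rceil$, let $C^i$ be the set of colors with key at most $2^{-i}$.

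For each $i$, Alice sends the hash of $C^i\cap X_v^A$. Bob looks for a set with that hash within distance $24K$ of $C^i\setminus X_v^B$; there is at most one. If he finds it, he sends those elements of the symmetric difference that are not in $X_v^B$. Alice confirms those that are not in $X_v^A$. The players keep up to $K$ confirmed colors with smallest keys.

The symmetric difference of $C^i\cap X_v^A$ and $C^i\setminus X_v^B$ is $C^i\cap(F\cup D)$. Take the least $i\ge0$ with $2^{-i}|F|\le4K$. The difference then has expected size at most $12K$. By the Chernoff bound, it has size at most $24K$ except with probability $e^{-4K}$, and in that case all of $C^i\cap F$ is confirmed. If $i=0$, this is all of $F$. If $i>0$, its expected size exceeds $2K$, so its size is at least $K$ except with probability $e^{-K/4}$. ∎

For $C=[q]$ the hypothesis always holds, since $|F|-|D|=s_v>0$.

**Lemma 12 (finishing).** Any proper partial coloring can be completed with zero error in $O(1)$ rounds and $O(|U|\log^7n+\log n)$ expected bits.

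*Proof.* Let $F_v$ be the set of all colors free for $v$. Choose independent public $y_v$ uniformly in $(0,1]$, and put
$$K_v=\min\bigl(n,\lceil400\ln^2n/y_v\rceil\bigr).$$
Then $\mathbb EK_v=O(\log^3n)$. Apply Lemma 11 to all $v\in U$ in parallel, with $C=[q]$ and $K=K_v$. The players exchange all edges inside $U$ whose endpoints have intersecting lists. They then color greedily from the lists in decreasing order of $y_v$. If this fails, they exchange the whole graph.

Except with probability $O(n^{-4})$, the lists equal the ideal lists $S_v$ defined by the smallest keys. Given the $y_v$, these are independent uniform subsets of $F_v$ of size $\min(K_v,|F_v|)$. We analyze the ideal lists.

For an edge $uv$ inside $U$,
$$\Pr[S_u\cap S_v\ne\emptyset]\le\mathbb EK_u\,\mathbb EK_v/|F_v|.$$
Since $|F_v|>d_U(v)$, the expected number of exchanged edges is $O(|U|\log^6n)$.

Now fix $v$ and $y_v$, and write $d=d_U(v)$. The number $\xi$ of neighbors processed after $v$ is $\operatorname{Bin}(d,y_v)$. At $v$'s turn, at least $|F_v|-d+\xi\ge1$ colors are still free. This number is at least $y_v|F_v|/(80\ln n)$, except with probability $n^{-5}$. Indeed, the bound is automatic if $d\le|F_v|/2$, or if $d>|F_v|/2$ and $y_vd\le40\ln n$. Otherwise the Chernoff bound gives $\xi\ge y_vd/2$ except with probability $n^{-5}$.

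When the bound holds, $S_v$ misses all these colors with probability at most $n^{-5}$. So all exceptional events together have probability $O(n^{-4})$, and they contribute $O(1)$ expected bits. ∎

For an integer $\ell$ above a large absolute constant $\ell_0$, put
$$N=2^{\ell^2},\qquad g=\log^8N=\ell^{16},\qquad k=2^{\lfloor\ell/(10(T_2(N)+2))\rfloor}.$$
Then $\log k=\Omega(\ell/\log^*\ell)$ and $k\ge g$.

**Lemma 13.** There is a phase with parameter $\delta=2^{-\ell}$ that uses $O(2^{2\ell/3}|U|)$ bits and leaves each vertex of $W_0$ uncolored with probability $O(1/k)$. It takes $O((\log^*\ell)^2)$ rounds, plus $O(T_1(N))$ rounds if $q\le2^{9\ell}$.

*Proof.* Here $\varepsilon=2^{-4\ell-14}$. For uncolored $v\in W_0$, put
$$\rho_v=\max\bigl(|N_A(v)\cap U|,\ |N_B(v)\cap U|,\ \varepsilon^2q\bigr).$$
This quantity never increases during the phase. We have $d_U(v)\le2\rho_v$, and $\rho_v\le s_v$ by (1) and (3).

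Let $\sigma_*=\max(\varepsilon^2q,g)$ and $\sigma_j=\max(qk^{-j},\sigma_*)$. We run steps $j=1,2,\dots$, ending with the first $j$ for which $\sigma_j=\sigma_*$. There are $O(\ell/\log k)=O(\log^*\ell)$ steps.

*One step.* Write $\sigma=\sigma_j$. The step treats the set $W$ of not yet treated $v\in W_0$ whose current $\rho_v$ is at least $\sigma$. Two bits per vertex identify $W$. Every $v\in W$ has
$$s_v\ge\sigma,\qquad d_U(v)\le2k\sigma.$$
The second bound holds because either $j=1$, or $v$ was not treated in step $j-1$. Set
$$b=\lceil\sigma/k^3\rceil,\qquad K=k^5,\qquad m=kq/b\le k^4\varepsilon^{-2}=2^{O(\ell)}.$$

The players do the following.

1. Publicly place all colors and all vertices of $W$ independently and uniformly in $b$ buckets. Drop each vertex independently with probability $1/k$. Let $C_v$ be the set of colors in $v$'s bucket, and let $e_v$ count the undropped neighbors of $v$ in that bucket.
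2. Discard $v$ if it is dropped or $|C_v|>m$. Otherwise obtain a list $\Psi(v)\subseteq C_v$ by Lemma 11.
3. Exchange the two contributions to $e_v$, each capped at $K$. Discard $v$ unless $|\Psi(v)|>e_v$ and $|\Psi(v)|\ge g$.
4. Apply Lemma 10 with Fact 9(b) to the same-bucket edges among the remaining vertices.

Lemma 10 applies because $K^{T_2(N)+2}\le2^{\ell/2}$. All lists consist of free colors, and lists in different buckets are disjoint. So the partial coloring stays proper.

*The probability of being discarded.* By Markov's inequality, $\Pr[|C_v|>m]\le1/k$ and $\Pr[e_v\ge K]\le2/k$. Let $F$ and $D$ be as in Lemma 11 for $C=C_v$. By that lemma, it suffices to show that
$$|F|>e_v,\qquad|F|\ge g,\qquad|D|\le2|F|\tag{5}$$
hold with probability $1-O(1/k)$.

If $b=1$, they follow from $|F|-|D|=s_v$. If $b>1$, then $\mu:=\mathbb E|F|\ge s_v/b\ge k^3/2$. The variables $|F|$, $|D|$ and $e_v$ are binomial, with means $\mu$, at most $\mu$, and at most $(1-1/k)\mu$. By Chebyshev's inequality, each deviates from its mean by at least $\mu/(2k)$ with probability at most $8/k$. If none does, (5) holds.

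*Untreated vertices.* If $\varepsilon^2q\ge g$, every vertex of $W_0$ has been treated. Otherwise $q\le2^{9\ell}$, and each untreated vertex has $d_U(v)<2g$. Give these vertices lists by Lemma 11 with $C=[q]$ and $K=2g$. Exchange their degrees, and discard those with $|\Psi(v)|\le d_U(v)$. This discards a vertex with probability at most $2e^{-g/2}$. Apply Lemma 10 with Fact 9(a) to the rest. Again $K^{T_1(N)+2}=2^{\operatorname{polylog}\ell}\le2^{\ell/2}$.

Every vertex of $W_0$ is treated once. The total cost is $2^{\ell/2}\operatorname{poly}(\ell)$ bits per vertex of $U$. ∎

**Proof of Theorem 2.** Fix the ranks, and run $O(1)$ cheap phases from Section 3 until $|U|\le2^{-\ell_0}n$. We then maintain
$$\mathbb E|U|\le2^{-\ell}n$$
along a predetermined increasing sequence of integers $\ell$, starting at $\ell_0$. We stop when $\ell\ge7\log\log n$.

*Case 1: $\ell<\log q\cdot\log^2\ell$.* Apply Lemma 13. By (3), afterwards
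$$\mathbb E|U|\le2^{-2\ell}n+O(1/k)\,2^{-\ell}n.$$
So we may replace $\ell$ by $\ell+\lfloor\frac12\log k\rfloor=\ell\,(1+\Omega(1/\log^*n))$.

*Case 2: $\ell\ge\log q\cdot\log^2\ell$.* Since $T_1(N)+2\le\frac12\log^2\ell$, we have $q^{T_1(N)+2}\le2^{\ell/2}$. The players exchange the sets $X_v^P$ for all $v\in U$. They apply Lemma 10 with Fact 9(a) to $G[U]$, with all free colors as lists and $K=m=q$. We may replace $\ell$ by $\ell^2$. As $\ell/\log^2\ell$ is increasing, Case 1 never recurs, so the reserve is no longer needed.

In either case the expected cost is $O(2^{-\ell/3}n)$, and these costs sum to $O(n)$. At the end, Lemma 12 completes the coloring with $O(n)$ expected bits. The output is always proper.

To count rounds, put $\lambda=\log\log\log n$. In every iteration, $\log\ell=O(\lambda)$ and $T_1(N)=\tilde O(\lambda^{5/3})$.

- Case 1 occurs $O(\lambda\log^*n)$ times, each with a basic cost of $O((\log^*n)^2)$ rounds.
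- It incurs the extra $O(T_1(N))$ rounds only when $\frac19\log q\le\ell\le O(\lambda^2)\log q$. This happens $O(\log\lambda\cdot\log^*n)$ times.
- Case 2 occurs $O(\log\lambda)$ times, each costing $O(T_1(N))$ rounds.

Since $\log^*n=O(\log\lambda)$, the total is $\tilde O(\lambda^{5/3})$. ∎

## 5. The lower bound

Append to the protocol a message in which Alice sends her output. This adds $n\lceil\log q\rceil$ bits. From now on, $r$ counts this message too.

Each player will hold a disjoint union of $d$-cliques, so $\Delta=2d-2$ and $q=2d-1$. We remove the messages one at a time, starting with the last. Each removal replaces the colors by weaker labels. When no messages remain, the labels are still too strong to be found without communication.

### 5.1 Labels

A *label* is a monotone function $f:2^{[q]}\to\{0,1\}$, possibly constant. It is a *$K$-label* if it depends on at most $K$ colors. Its dual is $f^*(T)=1-f([q]\setminus T)$. A tuple $(f_1,\dots,f_d)$ is *$\alpha$-safe for Bob* if
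$$\sum_{i=1}^df_i(T)\le|T|+\alpha\quad\text{for every }T\subseteq[q].$$
It is *$\alpha$-safe for Alice* if $(f_1^*,\dots,f_d^*)$ is $\alpha$-safe for Bob.

Identify a color $c$ with the self-dual $1$-label $T\mapsto\mathbf 1[c\in T]$. Then any $d$ distinct colors are $0$-safe for both players. Put $\eta=1/(6r)$.

**Lemma 14.** For each $K\ge1$ there are $K'\le2^{O(K^2\log(1/\eta))}$, independent of $d$, and a map $\Phi$ from nonempty sets of $K$-labels to $K'$-labels, with the following properties.

1. If some tuple in $S_1\times\dots\times S_d$ is $\alpha$-safe for Alice, so is $(\Phi(S_1),\dots,\Phi(S_d))$.
2. If every tuple in $S_1\times\dots\times S_d$ is $\alpha$-safe for Bob, then $(\Phi(S_1),\dots,\Phi(S_d))$ is $(\alpha+3\eta d)$-safe for Bob.

By duality, there is also such a map with the players exchanged.

*Proof.* A *term* of $S$ is a minimal set on which some given $f\in S$ equals $1$. Terms have size at most $K$. Let $s=K\eta^{-K-1}$. Call a set $D$ of size at most $K$ *robust* if, for every $X\subseteq[q]$ with $|X|<s$, some term $E$ satisfies $E\cap X\subseteq D$. Define $\Phi(S)(T)=1$ if and only if $T$ contains a robust set.

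If $s$ robust sets form a sunflower, its core is robust, because every $X$ with $|X|<s$ misses a petal. So the minimal robust sets contain no sunflower with $s$ petals. By the Erdős–Rado sunflower lemma, there are at most $K!\,s^K$ of them. Thus $\Phi(S)$ is a $K'$-label with $K'=K\cdot K!\,s^K$.

Every term is robust. Hence $\Phi(S)\ge f$ and $\Phi(S)^*\le f^*$ for all $f\in S$, which proves item 1.

For item 2, let $R$ contain each color independently with probability $\eta$. Given a robust $D$, we can choose $s/K$ terms $E$ whose parts $E\setminus D$ are pairwise disjoint: at each step, let $X$ be the union of the parts already chosen. The set $R$ contains one of these parts except with probability $(1-\eta^K)^{s/K}\le\eta$. Therefore, for every $T$,
$$\Phi(S)(T)\le\eta+\mathbb E_R\max_{f\in S}f(T\cup R).$$
For each fixed $R$, the hypothesis gives $\sum_i\max_{f\in S_i}f(T\cup R)\le|T|+|R|+\alpha$. Hence
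$$\sum_i\Phi(S_i)(T)\le\eta d+|T|+\eta q+\alpha\le|T|+\alpha+3\eta d.\qquad∎$$

Define
$$K_r=1,\qquad K_{t-1}=K_t',\qquad d=2K_0+1,\qquad\alpha_t=3\eta d(r-t).$$
There are at most $M=2^{2^q}$ labels, and $d,M\le\operatorname{tow}(O(r))$.

**Observation.** For no $K_0$-label $f$ is $(f,\dots,f)$ $\alpha_0$-safe for both players.

Indeed, one of $f,f^*$ equals $1$ on $[q]$, and hence on a set of at most $K_0$ colors. Safety would give $d\le K_0+d/2$, which is false.

### 5.2 The input distribution

Take $n\ge\operatorname{tow}(c'r)$ with $c'$ a large absolute constant, so that $r,d,M\le\log\log n$. Leaving fewer than $d$ vertices isolated, we may assume $d\mid n$.

Let $\nu$ be the distribution of two independent uniform partitions of $V$ into $d$-sets. Each player's graph has a clique on each part of their partition. A pair is *legal* if the two graphs share no edge. We claim that
$$\nu(\text{legal})\ge\tfrac12n^{-4d^2}.$$

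To see this, fix Alice's partition. The expected number of shared edges is at most $d^2$, so at least half of Bob's partitions share at most $2d^2$ edges. Suppose $u$ lies on a shared edge. In Bob's partition, swap $u$ with a vertex at distance at least three from $u$ in the union graph. This removes that shared edge and creates none. So each of these partitions is within $2d^2$ swaps of a legal one. At most $n^{4d^2}$ partitions are that close to any given partition, which proves the claim.

Suppose the protocol uses at most $\kappa n$ bits, where $\kappa\ge1$. Fix its coins so that it succeeds on at least half of the legal pairs. Let $(A,B)$ be uniform on the legal pairs where it succeeds. The density of $(A,B)$ with respect to $\nu$ is at most $2^\beta$, where $\beta=4d^2\log n+2$. Since $\nu$ is a product distribution, $I(A;B)\le\beta$.

Let $\Pi_t$ be the first $t$ messages, so $H(\Pi_t)\le\kappa n$. Each message is a function of one input and the earlier messages, so conditioning on it does not increase the mutual information of the inputs. Hence, for every discrete random variable $Z$,
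$$I(A;B\mid\Pi_t,Z)\le\beta+H(Z).\tag{6}$$

A *random clique* $Q\in V^d$ of a player is a uniform part of that player's partition, listed in uniform order and drawn with fresh randomness. Each single coordinate of $Q$ is uniform on $V$ and independent of all previously defined variables. Let $Q^\circ$ denote an independent uniform element of $V^d$.

For any previously defined discrete variable $Y$ and any integer $1\le m\le n/(2d)$,
$$\mathrm{KL}\bigl((Y,Q)\,\|\,(Y,Q^\circ)\bigr)=d\log n-H(Q\mid Y)\le\frac{2md^2}n+\frac{\beta+H(Y)}m.\tag{7}$$
To prove (7), draw $m$ distinct random cliques of the player. Under $\nu$ they would form a uniform sequence of $md$ distinct vertices. So their joint entropy is at least
$$md\log(n-md)-\beta\ \ge\ md\log n-2m^2d^2/n-\beta.$$
It is also at most $H(Y)+mH(Q\mid Y)$. Rearranging gives (7).

### 5.3 Making the labels on a clique nearly independent

**Lemma 15.** Suppose $H(Z)\le z$, where $n^{1/4}\le z\le\sqrt n$. Let $\phi$ be a labeling of $V$ determined by $(A,\Pi_t,Z)$. Then there is $Z'$ with $H(Z')\le z\log^5n$ such that the following holds for $Y=(\Pi_t,Z')$ and a random clique $Q$ of Bob.

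The tuple $\phi(Q)$ is within total variation distance $\gamma=O(d\kappa/\log n)$ of the tuple generated as follows: sample $(Y,Q)$, and then, independently for each $v\in Q$, sample a label from the law of $\phi(v)$ given $Y$.

The implied constant is absolute. The same holds with the players exchanged.

*Proof.* **Step 1: separate Bob's clique from Alice's input.** Draw random cliques $Q_1,\dots,Q_p$ of Bob, independently given $B$, where $p=\lceil2z\log^2n\rceil$. By the chain rule, data processing and (6),
$$\sum_{i=1}^pI(A;Q_i\mid\Pi_t,Z,Q_{<i})\le\beta+z\le2z.$$
So for some $i$, the variable $Y_1=(\Pi_t,Z,Q_{<i})$ satisfies $I(A;Q\mid Y_1)\le1/\log^2n$.

Draw $\tilde Q$ from the law of $Q$ given $Y_1$, conditionally independently of everything else. By Pinsker's inequality, $(Y_1,A,Q)$ and $(Y_1,A,\tilde Q)$ are within distance $1/\log n$.

**Step 2: decorrelate uniform tuples.** Let $u_1,u_2,\dots$ be independent uniform vertices. Put
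$$O_j=(u_1,\phi(u_1),\dots,u_j,\phi(u_j)),\qquad h_j=H(\phi(u_{j+1})\mid Y_1,O_j,u_{j+1}).$$
The sequence $h_j$ is nonincreasing and lies in $[0,\log M]$. So some $j\le dn^{1/4}$ has $h_j-h_{j+d}\le n^{-1/4}\log M$. Set $Z'=(Z,Q_{<i},O_j)$, so that $Y=(Y_1,O_j)$. Then
$$H(Z')\le z+pd\log n+j\log(nM)\le z\log^5n.$$

For $x\in V^d$, consider the law of $\phi(x)$ given $Y$ and the product of its $d$ marginals. Let $\tau(Y,x)$ be their total variation distance. For $x=Q^\circ$, their expected KL divergence is
$$\sum_{a=0}^{d-1}(h_j-h_{j+a})\le dn^{-1/4}\log M.$$
Pinsker's and Jensen's inequalities give $\mathbb E\,\tau(Y,Q^\circ)\le n^{-1/10}$.

**Step 3: change measure.** For distributions $\mu_1,\mu_2$ and a function $e$ with values in $[0,1]$, data processing to a coin of bias $e$ gives
$$\mathbb E_{\mu_1}e\le\frac{\mathrm{KL}(\mu_1\|\mu_2)+1}{\log(1/\mathbb E_{\mu_2}e)}.$$
Apply this to the laws of $(Y_1,\tilde Q)$ and $(Y_1,Q^\circ)$, with $e(y,x)=\mathbb E[\tau(Y,x)\mid Y_1=y]$. We have $H(Y_1)\le2\kappa n$. So (7), with $m=\lfloor n/(2d)\rfloor$, bounds the divergence by $O(d\kappa)$. Therefore
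$$\mathbb E\,\tau(Y,\tilde Q)=O(d\kappa/\log n).$$

Finally, $(Y,\phi)$ is a function of $(Y_1,A)$ and the independent vertices $u_1,\dots,u_j$. By Step 1, replacing $Q$ with $\tilde Q$ changes each of the two distributions in the lemma by at most $1/\log n$. Given $Y$, the tuple $\tilde Q$ is independent of $\phi$. So after the replacement, the two distributions are within $\mathbb E\,\tau(Y,\tilde Q)$ of each other. ∎

### 5.4 Proof of Theorem 3

Let $\gamma>0$ be the bound in Lemma 15. Define
$$\varepsilon_r=0,\qquad\varepsilon_{t-1}=2dM(\varepsilon_t+\gamma)^{1/(d+1)}.$$
Suppose for a contradiction that
$$\gamma\le\gamma_0:=\bigl(4M^d(3dM)^2\bigr)^{-(d+1)^r}.$$
Downward induction gives $\varepsilon_t+\gamma\le(3dM)^2\gamma^{(d+1)^{-(r-t)}}$. Hence $\varepsilon_t\le M^{-d}/4$ for all $t$.

**Claim.** For each $t=r,\dots,0$, there are a random variable $Z_t$ with
$$H(Z_t)\le n^{1/4}(\log n)^{5(r-t)}\le\sqrt n$$
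and a labeling $\phi_t$ by $K_t$-labels, determined by $(\Pi_t,Z_t)$, with the following property. For each player, the labels on that player's random clique are $\alpha_t$-safe for that player, except with probability at most $\varepsilon_t$.

*Proof.* For $t=r$, let $Z_r$ be constant and let $\phi_r$ be the coloring in the last message. It is proper on the support of $(A,B)$.

For the step from $t$ to $t-1$, suppose by symmetry that Alice sends message $t$. Then $\phi_t$ is determined by $(A,\Pi_{t-1},Z_t)$. Apply Lemma 15 to obtain $Z_{t-1}=Z'$ and $Y=(\Pi_{t-1},Z_{t-1})$. Put $\theta=(\varepsilon_t+\gamma)^{1/(d+1)}\le1/M$, and define
$$S_v=\{f:\Pr[\phi_t(v)=f\mid Y]\ge\theta\},\qquad\phi_{t-1}(v)=\Phi(S_v).$$
Each $S_v$ is nonempty and determined by $Y$.

*Alice's clique.* For every fixed $v$, we have $\Pr[\phi_t(v)\notin S_v]\le M\theta$. The same bound holds for each coordinate of her random clique, since that coordinate is independent of $(\phi_t,Y)$. By Lemma 14(1), her new error is at most $\varepsilon_t+dM\theta\le\varepsilon_{t-1}$.

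*Bob's clique.* Suppose $\prod_{v\in Q}S_v$ contains a tuple that is not $\alpha_t$-safe for Bob. Then the independent sampling in Lemma 15 produces that tuple with probability at least $\theta^d$. Overall, that sampling produces an unsafe tuple with probability at most $\varepsilon_t+\gamma$. So the product contains an unsafe tuple with probability at most $(\varepsilon_t+\gamma)/\theta^d=\theta$. By Lemma 14(2), his new error is at most $\theta\le\varepsilon_{t-1}$. ∎

The labeling $\phi_0$ is determined by $Z_0$ alone. Apply (7) with $Y=Z_0$ and $m=\lfloor n^{3/4}\rfloor$, followed by Pinsker's inequality. For either player's random clique $Q$, the tuple $\phi_0(Q)$ is then within distance $n^{-1/10}$ of $\phi_0(Q^\circ)$.

With probability at least $M^{-d}$, every coordinate of $Q^\circ$ carries the most frequent label of $\phi_0$. By the Observation, such a tuple is unsafe for at least one player. Therefore
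$$M^{-d}\le2\varepsilon_0+2n^{-1/10}\le\tfrac12M^{-d}+2n^{-1/10}.$$
This is false, because $M^d=n^{o(1)}$.

Hence $\gamma>\gamma_0$, and so
$$\kappa=\Omega(\gamma_0\log n/d)\ \ge\ \log n/\operatorname{tow}(O(r)).$$
For a large enough absolute constant $c$ and $n\ge\operatorname{tow}(cr)$, the $\lceil\log q\rceil$ appended bits per vertex account for less than half of this. Theorem 3 follows. ∎
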